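\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathcal{X}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\avg}[2]{\langle{#1}\rangle_{#2}}

\title[Sparse domination in trees by symmetry]{Sparse domination in nonhomogeneous trees by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sparse domination theorem of Conde Alonso, De Mari, Monti, Rizzo and Vallarino for the harmonic Bergman projector on radial trees of possibly unbounded degree. Earlier proofs expand the Bergman kernel in an explicit orthogonal basis. Here the kernel is never computed: its size is deduced from the mean value property and from invariance under the exchange of two branches. The sparse family is chosen from a finite list fixed in advance.
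\end{abstract}

\maketitle

\section*{Introduction}

Trees serve as discrete models of the hyperbolic disk \cite{CC94}, and they carry a version of its Bergman space theory, with harmonic functions in place of holomorphic ones. The harmonic Bergman spaces of a homogeneous tree were introduced in \cite{CCPS16}, and the associated projectors were shown to be bounded on $L^p$, $1<p<\infty$, in \cite{DMV24}. Conde Alonso, De Mari, Monti, Rizzo and Vallarino \cite{CDMRV24} then allowed the degree to change from one generation to the next, with no upper bound. This note concerns their setting.

Let $\Tr$ be a locally finite tree with origin $0$, and let $|x|$ be the distance from $x$ to $0$. We assume that $\Tr$ is radial: the number $q(x)=\tilde q(|x|)$ of children of $x$ depends only on $|x|$. We also assume $q\geq2$. For a fixed $\alpha>1$, the tree is given the measure
$$
\mu(x)=\mu(0)\prod_{\ell=0}^{|x|-1}\tilde q(\ell)^{-\alpha},
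$$
where the normalization $\mu(0)>0$ plays no role. The Bergman projector $\Proj$ is the orthogonal projection of $L^2(\Tr)=L^2(\Tr,\mu)$ onto its subspace of harmonic functions.

Sparse domination controls an operator by positive averaging operators, whose weighted estimates are easy to obtain \cite{Le13}. As in \cite{CDMRV24}, we call a collection $\Ss$ of sets sparse if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\Ss$, with $\mu(E_Q)\geq\frac12\mu(Q)$, and we write
$$
\A_\Ss f=\sum_{Q\in\Ss}\avg{f}{Q}1_Q,\qquad \avg{f}{Q}=\frac1{\mu(Q)}\sum_{x\in Q}f(x)\mu(x).
$$
The relevant sets in $\Tr$ are the sectors, each made of a vertex and all its descendants. When $q$ is unbounded, $\mu$ is not doubling on sectors, and a second form $\E_\Ss$ is needed to couple sectors with a common parent. It is recalled in \eqref{eq:E} below. We reprove the following result, which is \cite[Theorem A]{CDMRV24}.

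\begin{ltheorem}\label{th:A}
For all $f_1,f_2\in L^1(\Tr)$ there is a sparse collection $\Ss$ of sectors such that
$$
\langle|\Proj f_1|,|f_2|\rangle\leq C_\alpha\Bigl(\langle\A_\Ss|f_1|,|f_2|\rangle+\E_\Ss(|f_1|,|f_2|)\Bigr),
$$
where $C_\alpha$ depends only on $\alpha$. In particular, whenever the right hand side is finite, $\langle\Proj f_1,f_2\rangle$ converges absolutely and its modulus satisfies the same bound.
\end{ltheorem}

The proof in \cite{CDMRV24} constructs an orthonormal basis of the Bergman space, derives size and smoothness estimates for the kernel $\K$ of $\Proj$, and iterates a nondoubling Calder\'on--Zygmund decomposition in the manner of \cite{CDO18}. The closest work to ours is that of Conde Alonso, Monti and Rizzo \cite{CMR26}, who found that the decomposition is unnecessary. A size estimate for $\K$ already dominates $\Proj$ by averages over a fixed family of sets, as happens in the disk \cite{APR17,PR13}. Their family consists of all sectors, with and without their top vertex, and is sparse in a relaxed sense that lets the sets $E_Q$ have bounded overlap. We follow their reduction, and Proposition \ref{prop:size} is their size estimate for $\K$.

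After that reduction, the work lies in the size estimate. In \cite{CMR26} it still rests on the basis of \cite{DMV24,CDMRV24}. One must construct radial harmonic extensions, prove that the resulting system is orthogonal and complete, estimate the norms of its elements, and bound the series for $\K$ term by term. Our contribution is to remove all of these steps. The projector commutes with the exchange of two sectors that have a common parent. Hence the gradient of $\K(x,\cdot)$, which is a flow by harmonicity, splits equally among the branches that do not contain $x$. This turns the trivial bound $\|\Proj\|\leq1$ into the size estimate. A pigeonhole argument then gives a family that is sparse in the strict sense required by Theorem \ref{th:A}. No result from the papers above is used in the proof.

Section \ref{sec1} fixes the notation and proves the size estimate. Section \ref{sec2} deduces Theorem \ref{th:A} and comments on the scope of the argument.

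\section{Radial trees and their Bergman kernel}\label{sec1}

\subsection{Sectors and their measure}
We write $s(v)$ for the set of children of $v$, and $v^{(1)}$ for its parent, with the convention $0^{(1)}=0$. Two distinct children of one vertex are called siblings. The sector $S_v$ consists of $v$ and its descendants. The confluent $x\wedge y$ is the top vertex of the smallest sector that contains $x$ and $y$.

Put $\theta=2^{1-\alpha}<1$. The measure $\mu$ decreases from parent to child, and for $u\in s(v)$,
\begin{equation}\label{eq:children}
\mu(s(v))=q(v)\mu(u)=q(v)^{1-\alpha}\mu(v)\leq\theta\mu(v).
\end{equation}
Summing over the generations of $S_v$ gives
\begin{equation}\label{eq:sector}
\mu(S_v)\leq\frac{\mu(v)}{1-\theta}.
\end{equation}

\subsection{The Bergman projector}
A function $h$ is harmonic if its value at each vertex is the mean of its values at the neighbors. In terms of $\nabla h(v)=h(v)-h(v^{(1)})$, this says that
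\begin{equation}\label{eq:flow}
\sum_{u\in s(v)}\nabla h(u)=\nabla h(v)\qquad\text{for all }v\in\Tr,
\end{equation}
including $v=0$, where $\nabla h(0)=0$. Convergence in $L^2(\Tr)$ implies pointwise convergence, so the harmonic functions in $L^2(\Tr)$ form a closed subspace and $\Proj$ is well defined. We work over the reals; complex functions are covered by linearity, with the same kernel. Let $1_x$ be the indicator of $\{x\}$, and set
$$
\K(x,y)=\frac{\langle\Proj1_x,1_y\rangle}{\mu(x)\mu(y)}=\frac{\Proj1_x(y)}{\mu(x)}.
$$
Since $\Proj$ is self-adjoint, every $f\in L^2(\Tr)$ satisfies
\begin{equation}\label{eq:rep}
\Proj f(x)=\frac{\langle f,\Proj1_x\rangle}{\mu(x)}=\sum_{y\in\Tr}\K(x,y)f(y)\mu(y).
\end{equation}

The next lemma lists all that we need to know about $\K$. Part (c) is a case of the classical invariance of Bergman kernels under automorphisms.

\begin{lemma}\label{lem:basic}
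The kernel $\K$ has the following properties.
\begin{enumerate}
\item[(a)] $\K(x,y)=\K(y,x)$, and $\K(x,\cdot)$ is harmonic.
\item[(b)] $|\K(x,y)|\leq(\mu(x)\mu(y))^{-1/2}$.
\item[(c)] If $u,u'$ are siblings and $x\notin S_u\cup S_{u'}$, then $\K(x,u)=\K(x,u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold because $\Proj$ is self-adjoint, has harmonic range, and has norm at most $1$. For (c), radiality provides an automorphism $\sigma$ of $\Tr$ that sends $u$ to $u'$, exchanges $S_u$ with $S_{u'}$, and fixes every other vertex. The map $f\mapsto f\circ\sigma$ is unitary on $L^2(\Tr)$ and maps the harmonic subspace onto itself, so it commutes with $\Proj$. Since $1_x\circ\sigma=1_x$, we get $(\Proj1_x)\circ\sigma=\Proj1_x$. Now evaluate at $u$.
\end{proof}

\subsection{The size of $\K$}
A harmonic function that is radial on a sector is determined there by two values, at the top vertex and at its parent; see \cite[Lemma 4.1]{CCPS16} for homogeneous trees. We use this idea in the form of an inequality.

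\begin{lemma}\label{lem:halving}
Let $h=\K(x,\cdot)$, and suppose that $x=u$ or $x\notin S_u$. Then
$$
|h(y)-h(u)|\leq|\nabla h(u)|\qquad\text{for all }y\in S_u.
$$
\end{lemma}

\begin{proof}
If $w\in S_u$, no child of $w$ has $x$ in its sector. By Lemma \ref{lem:basic}(c), $\nabla h$ is constant on $s(w)$, and by \eqref{eq:flow} its value there is $\nabla h(w)/q(w)$. Along the geodesic $u=y_0,y_1,\dots,y_n=y$ we therefore have $|\nabla h(y_j)|\leq2^{-j}|\nabla h(u)|$. Sum over $1\leq j\leq n$.
\end{proof}

\begin{prop}\label{prop:size}
Let $x,y\in\Tr$ and $v=x\wedge y$. Then
$$
|\K(x,y)|\leq
\begin{cases}
3/\mu(v),&\text{if }v\in\{x,y\},\\
51/\mu(s(v)),&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
In the first case we may assume by symmetry that $v=x$. Lemma \ref{lem:halving} with $u=x$, Lemma \ref{lem:basic}(b) and $\mu(x^{(1)})\geq\mu(x)$ give
$$
|\K(x,y)|\leq2|\K(x,x)|+|\K(x,x^{(1)})|\leq\frac3{\mu(x)}.
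$$

In the second case, $x\in S_u$ and $y\in S_{u'}$ for two siblings $u,u'\in s(v)$. Put $h=\K(x,\cdot)$. The sectors of $u$, $v$ and $v^{(1)}$ contain $x$, so the first case bounds $|h|$ by $3/\mu(u)$ at these vertices. Thus $|\nabla h(u)|$ and $|\nabla h(v)|$ are at most $6/\mu(u)$. By Lemma \ref{lem:basic}(c), $\nabla h$ is constant on $s(v)\setminus\{u\}$, so \eqref{eq:flow} yields
$$
|\nabla h(u')|=\frac{|\nabla h(v)-\nabla h(u)|}{q(v)-1}\leq\frac{24}{q(v)\mu(u)}=\frac{24}{\mu(s(v))}.
$$
Finally, Lemma \ref{lem:halving} in the sector $S_{u'}$, the first case and \eqref{eq:children} give
$$
|h(y)|\leq|h(v)|+2|\nabla h(u')|\leq\frac3{\mu(v)}+\frac{48}{\mu(s(v))}\leq\frac{51}{\mu(s(v))}.\qedhere
$$
\end{proof}

In both cases $|\K(x,y)|\leq51/\mu(x)$. Hence the series in \eqref{eq:rep} converges absolutely for $f\in L^1(\Tr)$, and it defines $\Proj f$ for such $f$.

\section{Sparse forms over sectors}\label{sec2}

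For a collection $\Ss$ of sectors, the form introduced in \cite[Section 2]{CDMRV24} is
\begin{equation}\label{eq:E}
\E_\Ss(f_1,f_2)=\sum_{v\in\Tr}\frac1{q(v)}\sum_{\substack{u,u'\in s(v)\\S_u,S_{u'}\in\Ss}}\avg{f_1}{S_u}\avg{f_2}{S_{u'}}\,\mu(S_u).
\end{equation}

The collection $\Ts$ of all sectors need not be sparse when $\alpha<2$. We split it by generations, a standard way to improve a sparseness constant (compare \cite[Section 6]{LN19}). Let $k=\lceil1/(\alpha-1)\rceil$, so that $\theta^k\leq\frac12$.

\begin{lemma}\label{lem:sparse}
For $0\leq r<k$, the collection $\Ss_r=\{S_v:|v|\equiv r\pmod k\}$ is sparse.
\end{lemma}

\begin{proof}
Let $S_v^j=\{x\in S_v:|x|\geq|v|+j\}$. The set $S_v^{j+1}$ is the union of the sets $s(w)$ with $w\in S_v^j$, so \eqref{eq:children} gives $\mu(S_v^{j+1})\leq\theta\mu(S_v^j)$. Hence $\mu(S_v^k)\leq\frac12\mu(S_v)$, and we take $E_{S_v}=S_v\setminus S_v^k$. If $x\in E_{S_v}$, then $x\in S_v$ and $|x|-k<|v|\leq|x|$. For given $x$, at most one $v$ with $|v|\equiv r\pmod k$ satisfies these conditions, so the sets $E_{S_v}$, $S_v\in\Ss_r$, are disjoint.
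\end{proof}

\subsection{Sparse domination}

\begin{proof}[Proof of Theorem \ref{th:A}]
Proposition \ref{prop:size} and \eqref{eq:sector} give
$$
|\K(x,y)|\leq\frac{51}{1-\theta}\sum_{v\in\Tr}\Biggl(\frac{1_{S_v}(y)1_{S_v}(x)}{\mu(S_v)}+\sum_{u,u'\in s(v)}\frac{1_{S_u}(y)1_{S_{u'}}(x)}{q(v)\mu(S_{u'})}\Biggr).
$$
Indeed, the term $v=x\wedge y$ alone suffices, since $\mu(s(v))=q(v)\mu(u')$ for $u'\in s(v)$. Multiply by $|f_1(y)||f_2(x)|\mu(y)\mu(x)$ and sum over $x$ and $y$. All terms are nonnegative, so the sums may be reordered, and we obtain
$$
\langle|\Proj f_1|,|f_2|\rangle\leq\frac{51}{1-\theta}\,\Lambda(\Ts),\qquad\text{where}\quad
\Lambda(\Ss):=\langle\A_\Ss|f_1|,|f_2|\rangle+\E_\Ss(|f_1|,|f_2|)\in[0,\infty].
$$
The form \eqref{eq:E} only couples sectors of the same generation. Therefore $\Lambda(\Ts)=\sum_{r=0}^{k-1}\Lambda(\Ss_r)$, and $\Lambda(\Ts)\leq k\Lambda(\Ss_r)$ for some $r$. By Lemma \ref{lem:sparse}, the theorem holds with $\Ss=\Ss_r$ and $C_\alpha=51k/(1-\theta)$.
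\end{proof}

\begin{remark}
The collection $\Ss$ depends on $f_1$ and $f_2$ only through the residue $r$. If $\alpha\geq2$, then $k=1$, so $\Ss=\Ts$ serves for all pairs of functions, with $C_\alpha\leq102$.
\end{remark}

\begin{remark}
The estimates use nothing about $\Proj$ beyond its integral representation and Lemma \ref{lem:basic}. They therefore apply to the Toeplitz operators $f\mapsto\Proj(a\,\Proj f)$ with real, bounded, radial symbol $a$, for which the lemma holds with a factor $\|a\|_\infty$ in part (b). The proof of Proposition \ref{prop:size} also applies unchanged to the horocyclic trees of \cite{CMR26}, which hang from a point at infinity.
\end{remark}

\begin{remark}
The weighted inequalities in \cite[Theorem B]{CDMRV24} are deduced there from the statement of Theorem \ref{th:A}, so they too can be obtained without a basis. We do not address the $\mathrm{H}^1$ and $\mathrm{BMO}$ estimates of \cite{CDMRV24}, which use the smoothness of $\K$, or the results of \cite{CMR26} on the positive Bergman operator, which is defined through the basis.
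\end{remark}

\end{document}
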